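\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand\Mo[1]{\overline{M}_{0,#1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{The topological symmetries of $\Mo{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The moduli space $\Mo{n}$ of stable $n$-pointed rational curves comes with
an obvious supply of maps: one can forget some of the markings and relabel
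the others. Bruno and Mella proved in \cite{BM1} that every dominant
morphism with connected fibers $\Mo{n}\to\Mo{r}$ is such a forgetful map, up
to a projectivity when $r=4$. They deduced that $\Aut(\Mo{n})=S_n$ for
$n\geq5$. Their theorem has since been extended to higher genus \cite{Ma},
to Hassett's spaces \cite{MM}, to arbitrary base fields \cite{FM} and to
tropical moduli spaces \cite{AP}.

These results concern maps that respect the algebraic structure or the
boundary stratification. In this paper we show that, from six markings on,
the rigidity is already a property of the underlying topological manifold.
Our first result replaces morphisms by continuous maps.

\begin{theoremn}\label{thm:A}
Let $r\geq6$ and let $f:\Mo{n}\to\Mo{r}$ be a continuous map such that $f^*$
is injective on $H^2(\Mo{r},\Z)$. Then there are a unique forgetful map
$\phi:\Mo{n}\to\Mo{r}$ and a unique integer $\lambda\neq0$ such that
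$f^*=\lambda^k\phi^*$ on $H^{2k}(\Mo{r},\Z)$ for all $k$.
\end{theoremn}

The hypothesis holds whenever $f^*$ is nonzero in top degree, in particular
for dominant morphisms. Maps to products are treated one factor at a time.
We prove the statement for abstract homomorphisms of cohomology rings. As in
\cite{BM1}, everything starts from the target $\P^1$, where the cohomological
substitute for a base point free pencil is a class of square zero.

\begin{theoremn}\label{thm:B}
Let $n\geq5$. Every class $x\in H^2(\Mo{n},\R)$ with $x^2=0$ is pulled back
from $\Mo{5}$ by a forgetful map. If $x$ is nef, it is pulled back from
$\Mo{4}$.
\end{theoremn}

Since there is no linear system and no base locus to study, we restrict $x$
to lines and planes in Kapranov's models of the boundary strata. The
resulting quadratic equations have very few real solutions.

In the algebraic category Theorem \ref{thm:B} allows us to drop both
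hypotheses of \cite{BM1}, dominance and connectedness of the fibers.

\begin{theoremn}\label{thm:C}
Let $f:\Mo{n}\to\Mo{r}$ be a morphism whose image meets $M_{0,r}$. Then
either $f$ is a forgetful map, or $f$ factors through a forgetful map to
$\Mo{4}$.
\end{theoremn}

This describes all morphisms from $\Mo{n}$ to products of spaces $\Mo{r_i}$,
see Corollary \ref{cor:all}. For holomorphic maps of the open moduli spaces
we refer to the work of Kaliman and Lin, see \cite{Li}.

Our main result is the topological form of the equality $\Aut(\Mo{n})=S_n$.

\begin{theoremn}\label{thm:D}
Assume that $n\geq6$.
\begin{enumerate}
\item The automorphism group of the graded ring $H^*(\Mo{n},\Z)$ is
$S_n\times\Z/2$, the second factor being generated by complex conjugation.
\item A homeomorphism of $\Mo{n}$ of finite order that acts trivially on
$H^2(\Mo{n},\Z)$ is the identity.
\item Every finite group, and every compact Lie group, acting faithfully and
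continuously on $\Mo{n}$ is isomorphic to a subgroup of $S_n\times\Z/2$.
\end{enumerate}
Statements (2) and (3) hold for every closed topological manifold with the
same integral cohomology ring as $\Mo{n}$.
\end{theoremn}

Thus no Riemannian metric on $\Mo{n}$ has more than $2\cdot n!$ isometries,
and no closed manifold homotopy equivalent to $\Mo{n}$ carries a nontrivial
circle action. The bounds $r\geq6$ in Theorem \ref{thm:A} and $n\geq6$ in
Theorem \ref{thm:D} are sharp, see Remark \ref{rem:five}.

The passage from \cite{BM1} to Theorem \ref{thm:D} is similar in spirit to
the passage from Royden's theorem \cite{Ro} to the work of Farb and
Weinberger \cite{FW} on other invariant metrics on Teichm\"uller space. To
prove (2) we use an idea of Puppe \cite{Pu}: a cohomologically trivial action
of $\Z/p$ deforms the mod $p$ cohomology ring. The work consists in
controlling these deformations for all $n$ and all $p$. We do not settle the
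conjecture of \cite{BM2} on fibrations with an arbitrary projective target.

\section{Preliminaries}
All varieties are complex and $n\geq4$. We write $[n]=\{1,\ldots,n\}$ and
$I^*=[n]\setminus I$. The letter $T$ always denotes a set of three markings,
and $Q$ a set of four. For $S\subset[n]$ with $|S|\geq4$, let
$\pi_S:\Mo{n}\to\Mo{S}$ be the morphism that keeps the markings in $S$. A
\emph{forgetful map} is a map $\pi_S$ followed by a relabelling.

\begin{definition}
A \emph{split} is an unordered partition $[n]=I\sqcup I^*$ whose two
\emph{sides} have at least two elements. We denote it by either side. It is
\emph{thick} if both sides have at least three elements. Two splits
\emph{cross} if each side of one meets each side of the other.
\end{definition}

Each split defines a boundary divisor $E_I=E_{I^*}$, and crossing splits
define disjoint divisors. Put $A^k=A^k(\Mo{n})=H^{2k}(\Mo{n},\Z)$, and
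$A^*_\Lambda=A^*\otimes\Lambda$ for a field $\Lambda$. We use Keel's
presentation of the cohomology ring.

\begin{theorem}[\cite{Ke}]
The integral cohomology of $\Mo{n}$ is torsion free and equal to the Chow
ring. It is generated by the classes $E_I$, with the following relations:
\begin{itemize}
\item[(K1)] for each $Q$, the sum $\sum_{I\cap Q=\{i,j\}}E_I$ does not
depend on the pair $\{i,j\}\subset Q$;
\item[(K2)] $E_IE_J=0$ if $I$ and $J$ cross.
\end{itemize}
\end{theorem}

The sum in (K1) is the class $H_Q$ of a fiber of $\pi_Q$. A set of pairwise
noncrossing splits can be completed to such a set with $n-3$ elements, and
the product of the corresponding divisors is the class of a point. In
particular $E_IE_J\neq0$ in $A^*_\Lambda$ if $I$ and $J$ are distinct and do
not cross.

Let $3\leq|I|\leq n-1$. Kapranov's map \cite{Ka} associated to the marking
$\bullet$ presents $\Mo{I\cup\{\bullet\}}$ as an iterated blow-up of
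$\P^{|I|-2}$ along linear spaces. For $J\subsetneq I$ it sends $E_J$ onto a
linear space of codimension $|J|-1$, and the hyperplane class pulls back to
the cotangent class $\Psi_\bullet$. We embed $\Mo{I\cup\{\bullet\}}$ in
$\Mo{n}$ by attaching at $\bullet$ a fixed curve carrying the markings in
$I^*$; if $|I^*|=1$ there is nothing to attach.

\begin{definition}
Let $\ell_I\subset\Mo{n}$ be the preimage of a general line of
$\P^{|I|-2}$ and, if $|I|\geq4$, let $\Pi_I$ be the preimage of a general
plane. For $x\in A^1_\Lambda$ set $\nu_x(I)=x\cdot\ell_I$, and set
$\nu_x(I)=0$ if $|I|\leq2$. Let $a_i(x)$ be the degree of $x$ on a fiber of
the map forgetting the marking $i$. We omit $x$ when it is understood, and we
write $a(I)=\sum_{i\in I}a_i$.
\end{definition}

A general line meets each hyperplane once, and $E_I$ restricts to
$-\Psi_\bullet$. Hence, with brackets denoting truth values,
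\begin{equation}\label{eq:nuE}
\nu_{E_J}(I)=\epsilon_J(I)+\epsilon_{J^*}(I),\qquad
\epsilon_J(I)=[\,|J|=2\text{ and }J\subset I\,]-[\,J=I\,].
\end{equation}
Moreover $a_i(E_J)$ is $1$ if $i$ lies in a two-element side of $J$, and $0$
otherwise. So for $x=E_J$ the sum $\nu(\{i\}^*)+a_i$ is the number of
two-element sides of $J$. By linearity
$$s=s(x):=\nu_x(\{i\}^*)+a_i(x)$$
is independent of $i$ for every $x$. We put $\nu_x([n])=s(x)$, so that
\eqref{eq:nuE} holds for all $I\subset[n]$. Finally let
$V_S=\pi_S^*A^1_\Lambda(\Mo{S})$, and $V_S=0$ if $|S|\leq3$.

\begin{lemma}\label{lem:lin}
Let $\Lambda$ be any field and $x\in A^1_\Lambda$.
\begin{enumerate}
\item $\nu(I)-\nu(I^*)=a(I)-s$ for all $I$. In particular $a([n])=2s$.
\item For fixed $j$, the functions $\nu(I)$ with $j\notin I$ and $|I|\geq3$
are linear coordinates on $A^1_\Lambda$.
\item If $s$ and all the $a_i$ vanish, then $x=-\sum\nu(I)E_I$, the sum
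being over the thick splits.
\item Let $|S|\geq4$. Then $x\in V_S$ if and only if $\nu(I)=\nu(I\cap S)$
for all $I$. Moreover $V_S\cap V_{S'}=V_{S\cap S'}$ and
$\nu_{H_Q}(I)=\max(|I\cap Q|-2,0)$.
\item A set of boundary divisors whose two-element sides are pairwise
disjoint is linearly independent in $A^1_\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a pair $J$ we have $[J\subset I]-[J\subset I^*]=|J\cap I|-1$, so (1)
follows from \eqref{eq:nuE}. By Kapranov's description, $\Psi_j$ and the
$E_J$ with $j\notin J$ and $3\leq|J|\leq n-2$ form a basis of $A^1$. For $I$
as in (2) we have $E_J\cdot\ell_I=-[J=I]$, and
$\Psi_j\cdot\ell_{\{j\}^*}=1$. This gives (2). In (3) we have
$\nu(I)=\nu(I^*)$ by (1), so both members have the same function $\nu$.

The map forgetting $i$ pulls $E_J$ back to $E_J+E_{J\cup\{i\}}$. Using
\eqref{eq:nuE} we get
\begin{equation}\label{eq:pull}
\nu_{\pi_S^*y}(I)=\nu_y(I\cap S).
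\end{equation}
Together with (2), applied with $j\in S$, this proves the first and the last
assertion of (4). If $x\in V_S\cap V_{S'}$ then $\nu(I)=\nu(I\cap S\cap S')$,
which settles the case $|S\cap S'|\geq4$. Otherwise choose
$Q\supset S\cap S'$. Then $x=cH_Q$, and $c=\nu(T)=0$ for a triple
$T\subset Q$ different from $S\cap S'$.

Given a linear relation as in (5), the functions $a_i$ show that only thick
splits occur in it, and then the functions $\nu(I)$ show that it is trivial.
\end{proof}

If $I$ and $J$ are disjoint sets with at least three elements, the two
gluings can be performed at the same time. This gives a surface
$\ell_I\times\ell_J\cong\P^1\times\P^1$ contained in $E_I\cap E_J$. The
surface $\Pi_I$ is a plane blown up at one point for each $T\subset I$, and
the corresponding exceptional curve has the class of $\ell_T$. Hence for
$x,y\in A^1_\Lambda$ we have
\begin{align}
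xy\cdot(\ell_I\times\ell_J)&=\nu_x(I)\nu_y(J)+\nu_x(J)\nu_y(I),
\label{eq:quadric}\\
xy\cdot\Pi_I&=\nu_x(I)\nu_y(I)-\sum_{T\subset I}\nu_x(T)\nu_y(T).
\label{eq:plane}
\end{align}

\section{Square zero classes on $\Mo{n}$}
In this section and in the next one $\Lambda=\R$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $x\neq0$ and $x^2=0$. The maps $\pi_S^*$ are injective, and a class is
nef if its pull-back is. So we may assume that $n\geq5$ and that $x$ lies in
no $V_S$ with $S\neq[n]$. We have to show that $n=5$ and that $x$ is not nef.

By \eqref{eq:quadric} we have $\nu(I)\nu(I^*)=0$ for all $I$, so Lemma
\ref{lem:lin}(1) gives
\begin{equation}\label{eq:two}
\nu(I)\in\{0,\ a(I)-s\}.
\end{equation}
By \eqref{eq:plane} we have
\begin{equation}\label{eq:sq}
\nu(I)^2=\sum_{T\subset I}\nu(T)^2 .
\end{equation}
This also holds for $I=[n]$, as one sees by pulling $x$ back to $\Mo{n+1}$
and using \eqref{eq:pull}. In particular $s^2\geq\nu(I)^2$ for all $I$, so
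$s\neq0$. If $x$ is nef then $s>0$. We may therefore rescale so that $s=1$.

Comparing \eqref{eq:sq} for $[n]$ and for $\{i\}^*$, where
$\nu(\{i\}^*)=1-a_i$, we find
\begin{equation}\label{eq:ai}
a_i(2-a_i)=\sum_{T\ni i}\nu(T)^2 .
\end{equation}
Thus $a_i\geq0$. If $a_i=0$, then \eqref{eq:ai} and \eqref{eq:sq} give
$\nu(I)^2=\nu(I\setminus\{i\})^2$ for all $I$. By \eqref{eq:two} it follows
that $\nu(I)=\nu(I\setminus\{i\})$, so $x\in V_{\{i\}^*}$, which is excluded.
Hence we may order the markings so that $a_1\geq a_2\geq\dots\geq a_n>0$.
Lemma \ref{lem:lin}(1), and the sum of the equations \eqref{eq:ai}, give
$$\sum a_i=2,\qquad \sum a_i^2=1 .$$
Therefore $a_1<1$. Also $a_1>1/2$, since otherwise all the $a_i$ would be
equal to $1/2$ and $n$ would be $4$. Consequently
$$(1-a_1)(1+a_1)=\sum_{i\geq2}a_i^2\leq a_2(2-a_1)<a_2(1+a_1),$$
that is, $a_1+a_2>1$.

Let $I=\{3,\ldots,n\}$. Then $\nu(I)=a(I)-1=1-a_1-a_2<0$, so $x$ is not nef.
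By \eqref{eq:sq} there is $T\subset I$ with $0<|\nu(T)|\leq|\nu(I)|$. By
\eqref{eq:two} we have $\nu(T)=a(T)-1=\nu(I)-a(I\setminus T)$. As $\nu(I)$ is
negative and the $a_i$ are positive, this forces $T=I$. Hence $n=5$.
\end{proof}

The classes $H_Q$ do not span $A^1_\R$ when $n\geq6$. We will reach the
remaining classes through annihilators.

\begin{lemma}\label{lem:ann}
Let $S=K\sqcup K'\subset[n]$, with $|S|\geq6$ and $|K|,|K'|\geq2$. Let
$x\in A^1_\R$, and assume that $xH_Q=0$ for all $Q\subset S$ with
$|Q\cap K|=2$. Then $x$ is a linear combination of the $E_J$ with
$J\cap S=K$.
\end{lemma}
\begin{proof}
Let $Q$ be as in the statement. If $|I\cap Q|\leq1$ then $\nu(I)=0$: for
$|I|\geq3$ apply \eqref{eq:quadric} to $\ell_I\times\ell_T$ with
$T\subset Q\setminus I$. Next let $i\notin Q$ and $T\subset Q$. Formula
\eqref{eq:plane} for $\Pi_{T\cup\{i\}}$ gives $\nu(T\cup\{i\})=\nu(T)$. The
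function $\nu$ vanishes on the complements of these two sets, so $a_i=0$ by
Lemma \ref{lem:lin}(1).

Call a set \emph{mixed} if it meets both $K$ and $K'$ and contains at least
three elements of $S$. Varying $Q$, we see that $\nu(I)=0$ whenever $I^*$ is
mixed. We may assume that $|K'|\geq3$, and then $a_i=0$ unless $|K|=2$ and
$i\in K$. In the latter case let $I$ consist of $i$ and two elements of $K'$.
Both $I$ and $I^*$ are mixed, hence $a_i=s$. The class $E_K$ also satisfies
the hypothesis, so in this case we may replace $x$ by $x-sE_K$.

Now $s$ and all the $a_i$ vanish. By Lemma \ref{lem:lin}(3), $x$ is a
combination of divisors $E_J$ with neither side mixed. One side, say $J$,
contains at least three elements of $S$, so $J\cap S$ is contained in $K$ or
in $K'$. If the inclusion were strict, $J^*$ would be mixed.
\end{proof}

\section{Maps to $\Mo{r}$}
Let $\theta:A^*_\R(\Mo{r})\to A^*_\R(\Mo{n})$ be a homomorphism of graded
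algebras that is injective in degree one.

\begin{lemma}\label{lem:five}
For every five-element set $P\subset[r]$ there is a unique five-element set
$\sigma(P)\subset[n]$ with $\theta(V_P)=V_{\sigma(P)}$. If moreover
$\theta(H_Q)=\lambda_QH_{\sigma(Q)}$ for each $Q\subset P$, with suitable
four-element sets $\sigma(Q)$, then the five numbers $\lambda_Q$ are equal.
\end{lemma}
\begin{proof}
The intersection form of $\Mo{5}$ has signature $(1,4)$. Its isotropic cone
is not contained in a finite union of proper linear subspaces. By Theorem
\ref{thm:B} it follows that $\theta(V_P)\subset V_S$ for some $S$ with
$|S|\leq5$. By injectivity $|S|=5$ and equality holds. Uniqueness follows
from Lemma \ref{lem:lin}(4).

In the second assertion the $\sigma(Q)$ are the five four-element subsets of
$\sigma(P)$. On $\Mo{5}$ the product $H_QH_{Q'}$ is the class of a point for
all $Q\neq Q'$. Hence $\lambda_Q\lambda_{Q'}$ is a nonzero number independent
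of the pair $Q\neq Q'$, and the $\lambda_Q$ are equal.
\end{proof}

\begin{theorem}\label{thm:hom}
Assume that $r\geq6$. There are a unique forgetful map
$\phi:\Mo{n}\to\Mo{r}$ and a unique $\lambda\in\R\setminus\{0\}$ such that
$\theta=\lambda^k\phi^*$ in degree $k$, for all $k$.
\end{theorem}
\begin{proof}
Each $Q\subset[r]$ is an intersection $P\cap P'$ of five-element sets. By
injectivity and Lemma \ref{lem:lin}(4), the line $\theta(V_Q)$ is equal to
$V_{\sigma(P)\cap\sigma(P')}$. Hence $\theta(H_Q)=\lambda_QH_{\sigma(Q)}$,
where $\sigma(Q)=\sigma(P)\cap\sigma(P')$ has four elements. Distinct sets
$Q$ have distinct images. By Lemma \ref{lem:five} all the $\lambda_Q$ are
equal to one number $\lambda\neq0$.

We claim that $\sigma$ is induced by an injection $[r]\to[n]$. For each $P$
define a bijection $\sigma_P:P\to\sigma(P)$ by
$\sigma(P\setminus\{i\})=\sigma(P)\setminus\{\sigma_P(i)\}$. Let
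$U=P\cup P'$ have six elements, and put $U'=\sigma(P)\cup\sigma(P')$, which
has six elements too. If $P''$ is a third five-element subset of $U$, then
$\sigma(P'')$ is the union of its two distinct subsets $\sigma(P''\cap P)$
and $\sigma(P''\cap P')$. So it is contained in $U'$. Therefore there is a
bijection $U\to U'$ that induces $\sigma$ on five-element subsets, hence also
on their intersections. It restricts to $\sigma_P$ and to $\sigma_{P'}$. Any
two five-element sets containing $i$ are joined by a chain of such sets in
which consecutive terms share four elements. Thus $\sigma_P(i)$ does not
depend on $P$, and the claim follows.

After relabelling and rescaling, we may assume that $\theta(H_Q)=H_Q$ for all
$Q\subset[r]\subset[n]$. Let $K$ be a split of $[r]$. By (K1) and (K2) we
have $E_KH_Q=0$ whenever $|Q\cap K|=2$. Lemma \ref{lem:ann} gives
$\theta(E_K)=\sum_{J\cap[r]=K}c_JE_J$. Hence, for
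$\{i,j\}\subset Q\subset[r]$,
$$\sum_{J\cap Q=\{i,j\}}E_J=H_Q=\theta(H_Q)=\sum_{J\cap Q=\{i,j\}}c_JE_J .$$
By Lemma \ref{lem:lin}(5) all the $c_J$ are equal to $1$. So
$\theta(E_K)=\pi_{[r]}^*E_K$, and $\theta=\pi_{[r]}^*$. Uniqueness is clear,
since the classes $\theta(H_Q)$ determine $\lambda$ and the injection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and of Theorem \ref{thm:D}(1)]
If $\theta$ is defined over $\Z$ then $\lambda$ is an integer, because $H_Q$
has degree one on $\ell_T$ for $T\subset Q$. This proves Theorem
\ref{thm:A}. For an automorphism of $A^*$ we get $\lambda=\pm1$. Complex
conjugation commutes with $S_n$ and acts as $-1$ on each class $E_I$.
\end{proof}

We now turn to morphisms.

\begin{proof}[Proof of Theorem \ref{thm:C}]
If the image has dimension at most one, the pull-back of an ample class is
nef of square zero. By Theorem \ref{thm:B} it is a multiple of some $H_Q$.
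Then $f$ contracts the fibers of $\pi_Q$ and factors through it. From now on
the image has dimension at least two.

Assume first that $r=5$. Then $f$ is surjective and $f^*$ is injective. Each
$f^*H_Q$ is nef of square zero, and the $H_Q$ span $A^1_\R(\Mo{5})$. By
Theorem \ref{thm:B} and Lemma \ref{lem:five} we have $f^*=\lambda\phi^*$ on
the Picard group, with $\phi$ a forgetful map and $\lambda$ a positive
integer. A boundary divisor $E$ of $\Mo{5}$ is a $(-1)$-curve, and $\phi$ has
connected fibers. So $\lambda\phi^*E$ is the only member of its linear
system, and $f^*E=\lambda\phi^*E$ as divisors. If $u$ is a cross-ratio on
$\Mo{5}$, the divisors of $u$ and $1-u$ are supported on the boundary. With
$v=\phi^*u$ we obtain $f^*u=cv^\lambda$ and $1-f^*u=c'(1-v)^\lambda$ for
constants $c,c'$. The identity $cv^\lambda+c'(1-v)^\lambda=1$ forces
$c=c'=\lambda=1$. Hence $f=\phi$.

For general $r$, call a five-element set $P\subset[r]$ \emph{good} if
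$\pi_P\circ f$ is dominant, hence forgetful. Fixing three markings, the
others are coordinates on $M_{0,r}$, and two of them are algebraically
independent on the image. So a good set exists. After relabelling we can
write, for a general configuration of points of $\P^1$,
$$f(z_1,\ldots,z_n)=(z_1,\ldots,z_5,y_6,\ldots,y_r),$$
where the $y_k$ are $PGL_2$-equivariant rational functions of the $z_i$.

Fix $k\geq6$, and put $P_j=([5]\setminus\{j\})\cup\{k\}$ for $j\in[5]$. If
$P_j$ is not good, then $y_k$ is algebraic over the field generated by the
$z_i$ with $i\in[5]\setminus\{j\}$, so it depends only on these variables.
An equivariant function is not constant, so some $P_j$, say $P_5$, is good.
Then $(z_1,\ldots,z_4,y_k)$ is projectively equivalent to
$(z_{i_1},\ldots,z_{i_4},z_m)$ for some distinct indices. Comparing the
cross-ratios of the first four points, we see that $(i_1,\ldots,i_4)$ is a
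permutation of $(1,2,3,4)$ belonging to the Klein four-group.

Suppose that this permutation is not trivial, say it is $(12)(34)$.
Normalizing $z_1=0$ and $z_2=\infty$ we get $y_k=z_3z_4/z_m$, with $m\geq5$.
This depends on $z_3$, so $P_3$ is good. A forgetful map sends smooth curves
to smooth curves, so $y_k/z_5$ never takes the value $1$ on $M_{0,n}$. But
the equation $z_3z_4=z_5z_m$ has solutions with all the $z_i$ distinct, a
contradiction.

Therefore each $y_k$ is one of the $z_m$. No index is repeated, because the
image meets $M_{0,r}$. So $f$ is a forgetful map.
\end{proof}

\begin{corollary}\label{cor:all}
Let $f:\Mo{n}\to\Mo{r_1}\times\dots\times\Mo{r_h}$ be any morphism, and let
$\prod\Mo{m_j}$ be the smallest closed stratum containing its image. Then
each component $\Mo{n}\to\Mo{m_j}$ is a forgetful map or factors through a
forgetful map to $\Mo{4}$.
\end{corollary}
\begin{proof}
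By minimality the image of each component meets $M_{0,m_j}$.
\end{proof}

\section{Periodic homeomorphisms of $\Mo{n}$}
In this section $n\geq6$, $d=n-3$, and $\Lambda$ is a field of arbitrary
characteristic. Following Puppe \cite{Pu}, we regard the equivariant
cohomology of a cohomologically trivial action of $\Z/p$ as a deformation of
$A^*_{\F_p}$. We first show that most of Keel's relations survive in any
deformation. We then use them to show that the fixed set has cohomology in
top degree, so that it is the whole manifold.

We call a pair of crossing splits \emph{exceptional} if neither of them is
thick, and \emph{ordinary} otherwise. An exceptional pair has the form
$I=\{i,j\}$, $J=\{i,k\}$, and we then write $T(I,J)=\{i,j,k\}$. Notice that a
thick split crossing $I$ also crosses $T(I,J)$.

\begin{lemma}\label{lem:syz}
Let $I$ and $J$ be crossing splits and let $\alpha\in A^1_\Lambda$. Assume
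that
$$\alpha E_K\in E_JA^1_\Lambda\ \text{ if $K$ crosses $I$},\qquad
\alpha E_K\in E_IA^1_\Lambda\ \text{ if $K$ crosses $J$}.$$
Then $\alpha$ is a linear combination of $E_I$, $E_J$ and, if the pair is
exceptional, $E_{T(I,J)}$.
\end{lemma}
\begin{proof}
The symbols $\nu$, $a_i$, $s$ refer to $\alpha$. The hypothesis is symmetric
in $I$ and $J$, and it is satisfied by $E_I$ and $E_J$. We use it in the
following form: if $K$ crosses $I$, and $\Sigma$ is a surface contained in a
divisor $E_L$ such that $L$ crosses $J$, then $\alpha E_K\cdot\Sigma=0$.

Call a pair of markings \emph{diagonal} if it is separated both by $I$ and by
$J$. Every marking lies in a diagonal pair, and there are two disjoint
diagonal pairs. A diagonal pair $K=\{j,k\}$ crosses $I$ and $J$. Taking
$\Sigma=\Pi_{K^*}\subset E_K$ in \eqref{eq:plane} we get $\nu(K^*)=0$. That
is,
\begin{equation}\label{eq:diag}
a_j+a_k=s\quad\text{for every diagonal pair }\{j,k\}.
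\end{equation}
Next we claim that
\begin{equation}\label{eq:cross}
\nu(L)=0\quad\text{if $L$ is thick, $L$ crosses $J$, and $L^*$ meets both
$I$ and $I^*$.}
\end{equation}
Indeed, choose a pair $K\subset L^*$ separated by $I$. Then
$\nu_{E_K}(L)=0$ and $\nu_{E_K}(L^*)=1$, and we apply \eqref{eq:quadric} to
$\Sigma=\ell_L\times\ell_{L^*}$.

Let $i$ be a marking that lies in no two-element side of $I$ or $J$, and let
$\{j,k\}$ be a diagonal pair not containing $i$. The split $L=\{i,j,k\}$ is
thick and crosses $I$ and $J$. By \eqref{eq:cross} we have
$\nu(L)=\nu(L^*)=0$, hence $a(L)=s$. Then \eqref{eq:diag} gives $a_i=0$.
After subtracting multiples of $E_I$ and $E_J$ from $\alpha$, we may
therefore assume that at most one $a_i$ is nonzero. Applying \eqref{eq:diag}
to a diagonal pair avoiding that marking, and then to one containing it, we
find that $s$ and all the $a_i$ vanish. So $\nu(L)=\nu(L^*)$, and
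$\alpha=-\sum\nu(L)E_L$ with $L$ running over the thick splits.

Let $L$ be a thick split different from $I$ and $J$. Some side of $L$ meets
both sides of $I$. So if $L$ crosses $J$ then $\nu(L)=0$ by
\eqref{eq:cross}. By symmetry the same holds if $L$ crosses $I$. If $L$
crosses neither, then after renaming sides we have $L\subset I^*\cap J^*$.
Choose $i\in I\cap J$, $j\in I\setminus J$ and $k\in J\setminus I$. If
$L^*=\{i,j,k\}$, the pair is exceptional and $E_L=E_{T(I,J)}$. Otherwise pick
a fourth element $h\in L^*$. Then $K=\{j,k\}$ crosses $I$, and $T=\{j,k,h\}$
crosses $J$. Formula \eqref{eq:quadric} for
$\Sigma=\ell_L\times\ell_T\subset E_T$ gives $\nu(L)=0$.
\end{proof}

\begin{definition}
A \emph{deformation} of $A^*_\Lambda$ is a commutative, nonnegatively graded
$\Lambda[t]$-algebra $R$, with $\deg t=1$, that is free over $\Lambda[t]$ and
satisfies $R/tR=A^*_\Lambda$. A \emph{weight} of $R$ is a homomorphism of
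$\Lambda$-algebras $w:R\to\Lambda$ with $w(t)=1$.
\end{definition}

\begin{proposition}\label{pro:def}
In any deformation $R$ the classes $E_I$ have lifts $e_I=e_{I^*}\in R^1$ that
satisfy the linear relations (K1), and such that
$$e_Ie_J=0\ \text{ for ordinary pairs},\qquad
e_Ie_J\in\Lambda\, t\,e_{T(I,J)}\ \text{ for exceptional pairs}.$$
\end{proposition}
\begin{proof}
Start with arbitrary lifts. If $I$ and $J$ cross, then
$e_Ie_J=t\tilde\alpha_{IJ}$ for a unique $\tilde\alpha_{IJ}\in R^1$. Let
$\alpha_{IJ}\in A^1_\Lambda$ be its class. If $K$ also crosses $I$, we
compute $e_Ie_Je_K$ in two ways, cancel $t$ and reduce modulo $t$. This gives
\begin{equation}\label{eq:syz}
E_K\alpha_{IJ}=E_J\alpha_{IK}.
\end{equation}
The same holds with $I$ and $J$ exchanged, so Lemma \ref{lem:syz} yields
$$\alpha_{IJ}=c_{IJ}E_J+c_{JI}E_I+\eta_{IJ}E_{T(I,J)},$$
where the last term is absent for ordinary pairs.

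We claim that $c_{IJ}$ does not depend on $J$. Let $J$ and $K$ be distinct
splits that cross $I$ but not each other, with $K$ thick. Then
\eqref{eq:syz} reads $c_{IJ}E_JE_K=c_{IK}E_JE_K$, whence $c_{IJ}=c_{IK}$. A
thick split crossing $I$ contains in one side a pair $\{i,j\}$ with $i\in I$
and $j\in I^*$. So it is enough to compare such pairs. We may assume that
$|I^*|\geq3$. For distinct $i,i'\in I$ and distinct $j,j',j''\in I^*$, the
thick split $\{i,j,j'\}$ crosses $I$, and it crosses none of $\{i,j\}$,
$\{i,j'\}$, $\{i',j''\}$. This links all the pairs and proves the claim.

Write $c_I=c_{IJ}$ and replace $e_I$ by $e_I-c_It$. Now
$$e_Ie_J=\eta_{IJ}\,t\,e_{T(I,J)}+\beta_{IJ}t^2,\qquad\beta_{IJ}\in\Lambda .$$
Choose a thick split $K\neq J$ that crosses $I$. If the pair $I,J$ is
ordinary, the two ways of computing $e_Ie_Je_K$ give
$\beta_{IJ}E_K=\beta_{IK}E_J$. So $\beta_{IJ}=0$ by Lemma \ref{lem:lin}(5).
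If the pair is exceptional, we now know that $e_Ke_I=e_Ke_{T(I,J)}=0$. Hence
$\beta_{IJ}t^2e_K=0$, and again $\beta_{IJ}=0$.

Finally let $Q=\{i,j,k,l\}$ and put $h_{ij}=\sum_{I\cap Q=\{i,j\}}e_I$. By
(K1) we have $h_{ij}-h_{ik}=ct$ with $c\in\Lambda$. Since $n\geq6$, there is
a thick split $K$ with $K\cap Q=\{i,l\}$. It crosses every split occurring in
$h_{ij}$ or $h_{ik}$. Thus $cte_K=0$, and $c=0$.
\end{proof}

We do not claim that the terms $t\,e_{T(I,J)}$ vanish. The next statement
shows that they do no harm.

\begin{proposition}\label{pro:mu}
In any deformation $R$ there are $y_1,\ldots,y_d\in R^1$, with nonzero
product $\mu$, such that every weight $w$ satisfies one of the following:
\begin{itemize}
\item[(a)] $w(y_1)=\dots=w(y_d)=0$;
\item[(b)] there is $y\in R^1$ with $y\mu=0$ and $w(y)\neq0$.
\end{itemize}
\end{proposition}
\begin{proof}
Take the lifts of Proposition \ref{pro:def} and write $w_I=w(e_I)$. The
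numbers $w_I$ satisfy (K1). A family of elements of $\Lambda$ satisfying both
(K1) and (K2) is zero, because it defines a homomorphism
$A^*_\Lambda\to\Lambda$ and the $E_I$ are nilpotent. In particular, if
$w_T=0$ for all triples $T$, then all the $w_I$ vanish.

For $n=6$ take $\mu=e_{12}e_{34}e_{56}$, which lifts the class of a point.
Every triple $T$ crosses one of the three pairs, so $e_T\mu=0$. If (b) fails,
then all the $w_T$ vanish and (a) holds.

For $n\geq7$ take the $d$ factors of
$$\mu=(e_{12}+e_{123})(e_{13}+e_{123})\,e_{45}\,e_{67}
\prod_{k=7}^{n-1}e_{\{4,\ldots,k\}} .$$
The product of the first two factors is a multiple of $e_{123}$, and it lifts
$E_{123}(E_{12}+E_{13}+E_{123})$. The $d-1$ splits
$$\{1,2,3\},\quad\{4,5\},\quad\{6,7\},\quad\{4,\ldots,k\}\ \ (7\leq k\leq n-1)$$
cut out a curve with the class of $\ell_{123}$. So $\mu$ reduces to a class
of degree $1+1-1=1$, and $\mu\neq0$. The only further splits that cross none
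of these are $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. Hence every triple
$T\neq\{1,2,3\}$ crosses one of them, and $e_T\mu=0$.

Assume that (b) fails, so that $w_T=0$ for all $T\neq\{1,2,3\}$. If
$w_{123}=0$ we are done. Otherwise $w_K=0$ for every $K$ crossing
$\{1,2,3\}$. Let $\mathcal L$ be the family of sets
$L\subsetneq\{4,\ldots,n\}$ with $|L|\geq2$ and $w_L\neq0$. By Proposition
\ref{pro:def} no two of them cross, so they are pairwise nested or disjoint.
Hence there are distinct $k,l\geq4$ that lie in no common member of
$\mathcal L$. For $\{i,j\}\subset\{1,2,3\}$ and $Q=\{i,j,k,l\}$, relation
(K1) gives
$$w_{ij}+w_{123}=\sum_{I\cap Q=\{i,j\}}w_I=\sum_{I\cap Q=\{i,k\}}w_I=0 .$$
It follows that the numbers $w_I+w_{123}\,(E_I\cdot\ell_{123})$ are equal to
$w_I$ for the splits in $\mathcal L$, and to zero for all other splits. They
satisfy (K1) and (K2), so $\mathcal L$ is empty. Thus (a) holds.
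\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm:D}(2) and (3)]
Let $X$ be a closed topological manifold whose graded integral cohomology
ring is isomorphic to that of $\Mo{n}$. It is connected and orientable, of
dimension $2d$. For (2) it is enough to consider an action of $G=\Z/p$, with
$p$ prime, that is trivial on $H^2(X,\Z)$, hence on $H^*(X,\Z)$. Let $F$ be
the fixed set, and suppose that $F\neq X$. We use \v{C}ech cohomology. By
duality
\begin{equation}\label{eq:top}
H^{2d}(F,\F_p)\cong H_0(X,X\setminus F;\F_p)=0 .
\end{equation}

Let $X_G\to BG$ be the Borel construction. Both $H^*(X,\Z)$ and
$H^*(BG,\Z)=\Z[t]/(pt)$ are concentrated in even degrees, so the Serre
spectral sequence degenerates. By the Leray--Hirsch theorem $H^*(X_G,\Z)$ is
a free $\Z[t]/(pt)$-module, with a basis lifting a basis of $H^*(X,\Z)$.
After halving degrees,
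$$R:=H^*(X_G,\Z)\otimes\F_p\subset H^*(X_G,\F_p)$$
is therefore a deformation of $A^*_{\F_p}$, and it is generated by $R^1$.

The localization theorem for compact $G$-spaces \cite[Theorem 4.2]{Qu} states
that the restriction
$$\rho:H^*(X_G,\F_p)\longrightarrow H^*(F,\F_p)\otimes H^*(BG,\F_p)$$
becomes an isomorphism when $t$ is inverted. As $R$ has no $t$-torsion,
$\rho$ is injective on $R$. Let $\tau\in H^1(BG,\F_p)$ be the class whose
Bockstein is $t$. For $y\in R^1$ write $\rho(y)=u_2+u_1\tau+u_0t$, with
$u_i\in H^i(F,\F_p)$. The classes $y$ and $u_0$ are reductions of integral
classes, so their Bocksteins vanish. The component of the Bockstein of
$\rho(y)$ in $H^1(F,\F_p)\otimes H^2(BG,\F_p)$ is then $-u_1t$. Hence
$u_1=0$, and $\rho$ maps $R$ into $H^{\rm even}(F,\F_p)[t]$.

The set $R^1$ is finite, so $F$ is a finite disjoint union of open and closed
pieces on which all the functions $u_0$ are constant. Let $F'$ be a nonempty
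piece. Restricting to a point of $F'$ and setting $t=1$ defines a weight $w$,
and
$$\rho(y)_{|F'}=u_{2|F'}+w(y)\,t\qquad\text{for }y\in R^1.$$
Let $\mu$ be given by Proposition \ref{pro:mu}. In case (a) the class
$\rho(\mu)_{|F'}$ lies in $H^{2d}(F',\F_p)$, which is zero by \eqref{eq:top}.
In case (b) it is annihilated by a polynomial in $t$ with invertible leading
coefficient, so it is zero again. Thus $\rho(\mu)=0$, contradicting
injectivity. This proves (2).

For (3), the kernel of the action on $H^*(X,\Z)$ is a compact Lie group, and
it is torsion free by (2). So it is trivial, and we conclude by (1).
\end{proof}

\begin{corollary}
Assume that $n\geq6$. Then
$\Homeo(\Mo{n})=\mathcal T\rtimes(S_n\times\Z/2)$, where the group
$\mathcal T$ of cohomologically trivial homeomorphisms is torsion free. The
isometry group of any Riemannian metric on $\Mo{n}$ embeds in
$S_n\times\Z/2$. A finite group of diffeomorphisms preserving a symplectic
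form on $\Mo{n}$ embeds in $S_n$.
\end{corollary}
\begin{proof}
The first assertion restates Theorem \ref{thm:D}(1) and (2). The isometry
group of a closed Riemannian manifold is a compact Lie group. A subgroup of
$S_n\times\Z/2$ that fixes a nonzero class in $H^2(\Mo{n},\R)$ meets the
second factor trivially.
\end{proof}

\begin{remark}\label{rem:five}
The surface $\Mo{5}$ is a plane blown up at four points. It is diffeomorphic
to a toric surface, so it carries a faithful action of a compact torus.
Moreover the isometry group of its intersection lattice is infinite, and
every isometry is induced by a diffeomorphism \cite{Wa}. Hence Theorem
\ref{thm:A} fails for $r=5$, and all three parts of Theorem \ref{thm:D} fail
for $n=5$. By Lemma \ref{lem:five}, what remains true for $r=5$ is that $f^*$
is the composition of an automorphism of $H^*(\Mo{5},\R)$ with the pull-back
by a forgetful map.
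\end{remark}

\end{document}
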